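\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Push}{\operatorname{Push}}

\title{Generating the handlebody group by two elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the mapping class group $\M(V_g)$ of a handlebody of genus $g\ge 3$ is generated by two elements, which answers a question of Altun\"oz, Bellek, G\"ul, Pamuk and Y{\i}ld{\i}z. For $g\ge 9$ the two generators can be taken conjugate and of finite order, and for $g\ge 2k^3$ their order can be any prescribed even number $k\ge 12$. We also show that three involutions generate $\M(V_g)$ for $g\ge 13$.
\end{abstract}

\maketitle

\section{Introduction}
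Let $V_g$ be an oriented handlebody of genus $g$ with boundary $S_g$. The \emph{handlebody group} $\M(V_g)$ consists of the isotopy classes of orientation-preserving homeomorphisms of $V_g$. It embeds in the mapping class group $\M(S_g)$ and maps onto $\mathrm{Out}(F_g)$. Small generating sets are known for both of these groups. Neumann \cite{Ne} found two generators of $\mathrm{Aut}(F_g)$ for $g\ge4$, and Wajnryb \cite{W1} found two generators of $\M(S_g)$. Korkmaz generated $\M(S_g)$ by two conjugate torsion elements \cite{K1} and, for $g\ge 8$, by three involutions \cite{K2}. By a theorem of Lanier \cite{La}, three elements of any fixed order $k\ge 6$ suffice when $g$ is large.

Less is known about $\M(V_g)$. Suzuki \cite{Su} gave six generators, and Wajnryb \cite{W2} gave five. Recently Altun\"oz, Bellek, G\"ul, Pamuk and Y{\i}ld{\i}z \cite{ABGPY} lowered the number to three for $g\ge2$, and left open the question whether two elements suffice. As for torsion, Altun\"oz, Geven, G\"ul, Pamuk and Y{\i}ld{\i}z \cite{AGGPY} showed that for $g\ge 3$ the group $\M(V_g)$ is the normal closure of an involution, and also of an element of order $g$ if $g$ is even.

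Our main theorem settles the question from \cite{ABGPY}. It also covers the group $\M(V_g^1)$, defined by homeomorphisms and isotopies fixing pointwise a disc in $S_g$.

\begin{thm}\label{thm1}
If $g\ge 3$, then each of the groups $\M(V_g)$ and $\M(V_g^1)$ is generated by two elements.
\end{thm}

We have $\M(V_1)\cong\Z\oplus\Z_2$, and the abelianization of $\M(V_2)$ is $\Z\oplus\Z_2^2$ (see \cite{IS} and \cite[Theorem 2.2]{AGGPY}). Together with the three generators of $\M(V_2)$ from \cite{ABGPY}, this determines the rank in every genus.

\begin{cor}
For $g\ge1$, the least number of generators of $\M(V_g)$ is three if $g=2$ and two otherwise.
\end{cor}

In higher genus the generators can be chosen of finite order.

\begin{thm}\label{thm2}
Let $g=7$ or $g\ge 9$. Then $\M(V_g)$ is generated by two conjugate elements, which have order $g$ if $g$ is even and order $2g$ if $g$ is odd.
\end{thm}

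The order can also be made independent of the genus. It must be even, because $\M(V_g)$ maps onto $\Z_2$.

\begin{thm}\label{thm3}
Let $k\ge 12$ be even and let $g\ge 2k^3$. Then $\M(V_g)$ is generated by two conjugate elements of order $k$.
\end{thm}

Two involutions generate a dihedral group, so the number of generators in our last result is also the least possible.

\begin{thm}\label{thm4}
If $g\ge 13$, then $\M(V_g)$ is generated by three involutions.
\end{thm}

We do not claim that the bounds on $g$ and $k$ in the last three theorems are sharp.

\section{Preliminaries}

Mapping classes are composed from right to left and loops from left to right. The commutator subgroup of a group $G$ is denoted by $G'$. An element of $\M(V_g)$ or $\M(V_g^1)$ is determined by its restriction to $S_g$ (see \cite{He}), so we describe all maps on the surface. The natural map $\M(V_g^1)\to\M(V_g)$ is onto, and we use the same symbol for an element and its image. By $\det f$ we mean the determinant of the action of $f$ on $H_1(V_g;\Z)$.

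\begin{thm}[{\cite[Theorem 20]{W2}, \cite{IS}}]\label{thm:ab}
For $g\ge 3$ the abelianization of $\M(V_g)$ is $\Z_2$. Hence $\M(V_g)'$ is the kernel of $\det$.
\end{thm}

We use the following model of $V_g$. Let $B$ be a ball with boundary $\mathbb{C}\cup\{\infty\}$. For $i=1,\dots,g$, the \emph{knob} $K_i$ is the disc of radius $2/5$ centred at the integer $i$. Its \emph{feet} $D_i^-$ and $D_i^+$ are small round discs of equal radii centred at $i-1/5$ and $i+1/5$. We obtain $V_g$ from $B$ by gluing each $D_i^-$ to $D_i^+$ by the reflection in the vertical line through $i$. The marked disc is a neighbourhood of $\infty$. We need three families of curves on $S_g$:
\begin{itemize}
\item $\alpha_i$ is the common boundary of $D_i^-$ and $D_i^+$;
\item $\beta_i$ is the image of the real segment between $D_i^-$ and $D_i^+$;
\item $\gamma_i$ surrounds $D_i^+$, $D_{i+1}^-$ and the real segment between them.
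\end{itemize}

Let $\Omega\subset\partial B$ be a disc which contains $n$ knobs and misses the others. A disc in $B$ spanning $\partial\Omega$ cuts off a handlebody of genus $n$, and extension by the identity maps $\M(V_n^1)$ to the handlebody group of $V_g$. We call the image $L(\Omega)$ and say that its elements are \emph{supported in} $\Omega$. If $\Omega$ is a convex disc around $K_i,\dots,K_j$, we write $L(i,j)$. Elements with disjoint supports commute.

Let $U$ be the upper half-plane with the feet removed. Given a base point on the real axis to the left of $K_i$, we define three loops. The loop $y_i$ runs in $U$ to the top point of $D_i^-$ and returns in $U$ from the top point of $D_i^+$. The loops $m_i$ and $c_i$ run in $U$ to $D_i^-$, respectively $K_i$, go around it once counterclockwise, and return. Then
\[c_i=m_iy_i^{-1}m_i^{-1}y_i,\]
and $y_i$ is freely homotopic to $\beta_i$, suitably oriented.

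Let $t_i$ be the Dehn twist about $\alpha_i$, in the direction for which $t_i(y_i)=m_iy_i$. Let $\omega_i$ be the clockwise half-turn of $K_i$, tapered off in a collar of $K_i$. It commutes with $t_i$, reverses both $\alpha_i$ and $\beta_i$, and satisfies $\omega_i(m_i)=y_i^{-1}m_i^{-1}y_i$ and $\omega_i(y_i)=y_i^{-1}c_i$. We set $\psi_i=\omega_it_i$, so that
\begin{equation}\label{eq:psi}
\psi_i(y_i)=y_i^{-2}m_i^{-1}y_i.
\end{equation}

Let $s_i$ interchange $K_i$ and $K_{i+1}$ by translating them along two half-circles, with $K_i$ passing above $K_{i+1}$. Then $s_i(y_i)=y_{i+1}$ and $s_i(m_i)=m_{i+1}$. The elements $s_i$ satisfy the braid relations. Conjugation by $s_i$ permutes each of the families $(t_j)$, $(\omega_j)$, $(\psi_j)$ by the transposition $(i,i+1)$.

Handle slides are defined as follows. We undo the gluing of $D_i^\pm$, drag $D_i^+$ along a loop in the boundary of the resulting handlebody, avoiding $D_i^-$, and glue back. The resulting \emph{push} of $D_i^+$ is determined by the loop up to a power of $t_i$.

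Let $e_i$ be a push of $D_i^+$ along the loop $y_{i+1}$ based at the centre of $D_i^+$. For a base point to the left of $K_i$, the product $y_iy_{i+1}$ is represented by a loop which enters $D_i^-$, comes out of $D_i^+$, and follows the pushing path through the next handle. The push retracts this last part, so $e_i(y_iy_{i+1})=m_i^ny_i$ for some $n$. We choose the power of $t_i$ in $e_i$ so that $n=0$. Once the foot has gone through the handle, the curve $\gamma_i$ surrounds $D_{i+1}^-$ alone, so $e_i(\gamma_i)=\alpha_{i+1}$. Moreover, $e_i$ fixes $m_i$, $\alpha_i$ and $\beta_{i+1}$, which can be kept off the pushing path.

Our basic element is
\[z_i=s_ie_i\in L(i,i+1).\]
By the above,
\begin{equation}\label{eq:z}
\begin{aligned}
z_i(y_iy_{i+1})&=y_{i+1}, &\quad z_i(m_i)&=m_{i+1},\\
z_i(\alpha_i)&=\alpha_{i+1}, & z_i(\gamma_i)&=\alpha_i.
\end{aligned}
\end{equation}
The product $\delta=s_1\cdots s_{g-1}$ carries $K_g$ below the other knobs and translates these one step to the right. Therefore
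\begin{equation}\label{eq:shift}
\delta z_i\delta^{-1}=z_{i+1},\qquad \delta s_i\delta^{-1}=s_{i+1}\qquad(1\le i\le g-2).
\end{equation}

The next lemma is a version of the generating sets of Suzuki \cite{Su} and Wajnryb \cite{W2}. We include a proof in our notation.

\begin{lem}\label{lem:gens}
For $g\ge 2$, the elements $t_i$, $\omega_i$, $s_i$ and $e_i$ generate $\M(V_g^1)$.
\end{lem}
\begin{proof}
Let $G$ be the subgroup they generate, and let $P$ be $\partial B$ with the feet and the marked disc removed. The pure mapping class group of $P$ is generated by the twists $t_i$ together with one twist for each pair of feet, about the curve surrounding these feet and an arc joining them in $U$ (see \cite[Section 9.3]{FM}). For the pair $(D_i^-,D_i^+)$ this twist is $\omega_i^{\pm2}$, and for $(D_i^+,D_{i+1}^-)$ it is $e_i^{-1}t_{i+1}e_i$. Conjugating the latter by $\omega_i^{-1}$ and $\omega_{i+1}$ gives all pairs $(D_i^\pm,D_{i+1}^\pm)$. Conjugating further by $s_{i+1},s_{i+2},\dots$ gives the remaining pairs. Moreover, the $s_i$ and $\omega_i$ realize every permutation of the feet which respects the pairing. Thus $G$ contains the stabilizer of $A=\{\alpha_1,\dots,\alpha_g\}$.

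A \emph{cut system} is a set of $g$ disjoint curves which bound discs in $V_g$ and have connected complement in $S_g$. A \emph{slide} replaces one of the curves by its band sum with another. Any two cut systems missing the marked disc are related by slides and isotopies missing that disc \cite[Propositions 2.4 and 7.1]{OS}. A slide of $A$ is specified by an oriented arc in $P$ joining feet of different knobs, and the stabilizer of $A$ is transitive on such arcs. Since $e_1^{-1}(A)$ is obtained from $A$ by one slide, all systems obtained from $A$ by one slide lie in the $G$-orbit of $A$. By induction $G$ is transitive on cut systems, and so $G=\M(V_g^1)$.
\end{proof}

\section{Two generators of $\M(V_g)$}

Theorem \ref{thm1} follows from two lemmas, both of which take place on three consecutive knobs. Choose a convex disc in the plane which contains $D_1^+$, $K_2$, $K_3$ and the support of $z_2$, and which misses $D_1^-$. Attach the second and third handles to it, but leave $D_1^+$ in place. This gives a surface $T$ of genus two with one boundary component. With base point at the centre of $D_1^+$, the group $\pi_1(T)$ is free on $y_2,m_2,y_3,m_3$.

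Let $\widetilde T$ be the unit tangent bundle of $T$. There is a central extension
\[1\to\langle\zeta\rangle\to\pi_1(\widetilde T)\to\pi_1(T)\to1,\]
where $\zeta$ is the class of the fibre. Pushing $D_1^+$ defines a map
\[\Push\colon\pi_1(\widetilde T)\to\M(V_3^1)\]
with $\Push(ab)=\Push(b)\Push(a)$ and $\Push(\zeta)=t_1^{\pm1}$ (see \cite[Section 4.2]{FM}). If $f$ is supported in $T\setminus D_1^+$, then
\begin{equation}\label{eq:nat}
f\Push(a)f^{-1}=\Push(f_*a).
\end{equation}

\begin{lem}\label{lem:rel}
We have $s_1=z_2^{-1}z_1z_2z_1z_2^{-1}$.
\end{lem}
\begin{proof}
Put $e=s_1^{-1}e_2s_1$. Since $s_1$ moves $K_1$ above $K_2$, this is a push of $D_1^+$ along $y_3$. Hence $ee_1$ is a push of $D_1^+$ along $y_2y_3$. By \eqref{eq:z} and \eqref{eq:nat}, its conjugate by $z_2$ is a push along $y_3$, that is,
\[z_2(ee_1)z_2^{-1}=e\,t_1^n\quad\text{for some }n\in\Z.\]
The product $s_2s_1$ carries $K_1$ above $K_2$ and $K_3$ and translates these two knobs to the left, so $z_1s_2s_1=s_2s_1z_2$. We also have $z_2s_1=s_2s_1e$. Therefore
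\[
z_1z_2z_1z_2^{-1}=z_1s_2s_1(ee_1)z_2^{-1}=s_2s_1z_2(ee_1)z_2^{-1}=s_2s_1e\,t_1^n=z_2s_1t_1^n.
\]
In $H_1(S_3;\Z)$, the element $e_i$ maps $[y_i]$ to $[y_i]-[y_{i+1}]$ and fixes the other $[y_j]$, while $s_i$ permutes the $[y_j]$. By the last equation, $t_1^n$ preserves the span of the classes $[y_j]$. This forces $n=0$.
\end{proof}

\begin{lem}\label{lem:key}
For $g\ge 3$, the elements $z_1,\dots,z_{g-1}$ and $\psi_1$ generate $\M(V_g^1)$.
\end{lem}
\begin{proof}
It is enough to treat $g=3$. Indeed, applying that case in turn to $L(1,3),L(2,4),\dots$ produces all the generators of Lemma \ref{lem:gens}.

Let $G=\langle z_1,z_2,\psi_1\rangle$. By Lemma \ref{lem:rel} it contains $s_1$, and hence also $e_1$ and $\psi_2$. Let $N=\Push^{-1}(G)$ and let $\overline N$ be the image of $N$ in $\pi_1(T)$. By \eqref{eq:nat}, both subgroups are invariant under $\psi_2^{\pm1}$ and $z_2^{\pm1}$.

\medskip
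\noindent\textbf{Step 1: $\overline N=\pi_1(T)$.}
Since $e_1\in G$, we have $y_2\in\overline N$. Then $m_2\in\overline N$ by \eqref{eq:psi}, and $m_3\in\overline N$ by \eqref{eq:z}. Consider the mirror images of $y_2$ and $y_3$ in the real axis. They are
\[y_2^*=m_2y_2m_2^{-1},\qquad y_3^*=c_2m_3y_3m_3^{-1}c_2^{-1}.\]
The loop $y_3^*$ passes below $K_2$ and through the bottom of the third handle. It misses the pushing path of $e_2$, so it is fixed by $e_2$. Since $s_2$ moves $K_3$ below $K_2$, we get $z_2(y_3^*)=y_2^*$. Thus $y_3^*\in\overline N$. As $c_2,m_3\in\overline N$, also $y_3\in\overline N$.

\medskip
\noindent\textbf{Step 2: $N=\pi_1(\widetilde T)$.}
By Step 1, $N$ and the central element $\zeta$ generate $\pi_1(\widetilde T)$. So $N$ is normal, and the quotient is a cyclic group $Q$ generated by $[\zeta]$. We write $Q$ additively. An oriented simple closed curve $a$ in $T$ lifts to $\widetilde T$ by means of its tangent vectors. Let $w(a)\in Q$ be the class of this lift. The usual identities for winding numbers (see \cite{Ch,HJ}) hold for these lifts in $H_1(\widetilde T;\Z)$, and therefore in $Q$:
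\begin{itemize}
\item[(W1)] reversing the orientation of $a$ changes the sign of $w(a)$;
\item[(W2)] if $a_1,a_2,a_3$ form the oriented boundary of a pair of pants, then $w(a_1)+w(a_2)+w(a_3)=\pm[\zeta]$;
\item[(W3)] if $a$ and $b$ cross once, then a Dehn twist about $a$ changes $w(b)$ by $\pm w(a)$.
\end{itemize}
The elements $\psi_2$ and $z_2$ preserve $N$ and fix $\zeta$. Hence they act trivially on $Q$, which means that they preserve $w$.

Put $w_0=w(\alpha_2)$. Since $\psi_2$ reverses $\alpha_2$, we have $2w_0=0$. By \eqref{eq:z}, $w(\alpha_3)=w(\gamma_2)=w_0$, for either orientation of these curves. The curves $\alpha_2,\alpha_3,\gamma_2$ bound a pair of pants, so (W2) gives $w_0=3w_0=\pm[\zeta]$. Thus $w_0$ generates $Q$, and $2Q=0$. Finally, $\psi_2(\beta_2)$ is the curve $t_2(\beta_2)$ with its orientation reversed. By (W1) and (W3), $w(\beta_2)=w(\beta_2)+w_0$. Hence $Q=0$.

\medskip
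We have shown that $G$ contains the image of $\Push$. In particular it contains $t_1$ and $s_1^{-1}e_2s_1$. So it contains $e_2$, $s_2=z_2e_2^{-1}$ and $\omega_1=\psi_1t_1^{-1}$, and then all the generators of Lemma \ref{lem:gens}.
\end{proof}

Identity (W2) is a form of the lantern relation, which is also used in \cite{ABGPY} to isolate a single twist.

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to consider $\M(V_g^1)$. Let $G$ be the subgroup generated by
\[z_1\qquad\text{and}\qquad x=s_1s_2\cdots s_{g-1}\psi_g.\]
For $i\le g-2$ the element $\psi_g$ commutes with $z_i$ and $s_i$. So \eqref{eq:shift} gives $xz_ix^{-1}=z_{i+1}$ and $xs_ix^{-1}=s_{i+1}$. Hence $G$ contains all $z_i$. By Lemma \ref{lem:rel} it contains $s_1$, and therefore all $s_i$. It follows that $G$ contains $\psi_g$ and its conjugate $\psi_1$. By Lemma \ref{lem:key}, $G=\M(V_g^1)$.
\end{proof}

We record a consequence of Lemma \ref{lem:key} for later use.

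\begin{lem}\label{lem:glue}
Let $n\ge 6$.
\begin{itemize}
\item[(a)] $\M(V_n^1)'$ is generated by the subgroups $L(i,i+2)'$, $1\le i\le n-2$.
\item[(b)] Let $\Omega_1,\Omega_2\subset\partial B$ be discs whose boundaries miss the knobs and cross at exactly two points. Suppose that $\Omega_1\cup\Omega_2$ contains $n$ knobs and $\Omega_1\cap\Omega_2$ contains at least two. Then $L(\Omega_1)'$ and $L(\Omega_2)'$ generate $L(\Omega_1\cup\Omega_2)'$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $H$ be generated by all $z_i^{\epsilon}z_{i+1}^{-\epsilon}$ and $\psi_i^{\epsilon}\psi_{i+1}^{-\epsilon}$, where $\epsilon=\pm1$. Each of these is a commutator in some $L(j,j+2)$, so it is enough to show that $H\supset\M(V_n^1)'$. Note that $H$ contains $z_i^\epsilon z_j^{-\epsilon}$ and $\psi_i^\epsilon\psi_j^{-\epsilon}$ for all $i,j$. Since $n\ge6$, every generator $a$ of $H$ commutes with some $z_j$, and so
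\[z_i^\epsilon az_i^{-\epsilon}=(z_i^\epsilon z_j^{-\epsilon})\,a\,(z_i^\epsilon z_j^{-\epsilon})^{-1}\in H.\]
The same holds with $\psi$ in place of $z$. By Lemma \ref{lem:key}, $H$ is normal and the quotient is generated by the images of $z_1$ and $\psi_n$. These commute, so the quotient is abelian.

(b) A homeomorphism of $\partial B$ permuting the knobs turns $L(\Omega_1)$ and $L(\Omega_2)$ into $L(1,j)$ and $L(i,n)$ with $i<j$. Every $L(l,l+2)\subset L(1,n)$ lies in one of these two groups, so (a) applies.
\end{proof}

\section{Two conjugate torsion generators of $\M(V_g)$}

This section contains the proofs of Theorems \ref{thm2} and \ref{thm3}. As in the work of Korkmaz \cite{K1} and Lanier \cite{La} on surfaces, we use a rotation $x$ together with a conjugate $fxf^{-1}$. If $f_i=x^ifx^{-i}$, then
\begin{equation}\label{eq:diff}
f_if_j^{-1}=x^i(fxf^{-1})^{j-i}x^{-j}\in\langle x,fxf^{-1}\rangle.
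\end{equation}

We first describe the symmetries needed for Theorem \ref{thm2}. Make $B$ round and bend the real axis into the equator, so that $K_i$ is centred at longitude $2\pi i/g$ and its feet are round discs glued by a reflection. Indices of knobs are now taken modulo $g$. Let $r$ be the rotation about the polar axis taking $K_i$ to $K_{i+1}$. Let $\tau$ be the half-turn about the axis through the centre of $K_0$. They generate a dihedral group of order $2g$ acting on $V_g$, and
\[\det r=(-1)^{g-1}.\]
Conjugation by $r$ raises the indices of $z_i$, $s_i$ and $\psi_i$ by one. We use it to define these elements for all $i\in\Z_g$.

\begin{lem}\label{lem:iota}
If $g$ is odd, then there is an involution $\iota\in\M(V_g)$ which commutes with $r$ and $\tau$ and has $\det\iota=-1$.
\end{lem}
\begin{proof}
The group $\Delta=\langle r,\tau\rangle$ permutes the feet simply transitively. Since $g$ is odd, the point of the equator at longitude $\pi/2$ has trivial stabilizer in $\Delta$. Move $D_0^+$ rigidly to this point, along a path avoiding the finitely many points of $\partial B$ with nontrivial stabilizer. Move the other feet and the gluing maps along with it, $\Delta$-equivariantly. If the feet are small, they stay disjoint, and the action of $\Delta$ on $V_g$ is unchanged up to homeomorphism.

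The half-turn $\iota$ of $B$ about the polar axis commutes with $\Delta$, and now it interchanges the two feet of every pair. If $j\colon D\to\iota(D)$ is a gluing map, then $\iota j$ is an orientation-reversing isometry of a round disc, and hence an involution. So $\iota j\iota=j^{-1}$, and $\iota$ descends to $V_g$. It reverses all $g$ handles, so $\det\iota=(-1)^g=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose integers $d$ and $l$ such that $d$ is coprime to $g$ and
\[2\le d\le g-2,\qquad 4\le l\le g-2,\qquad l\not\equiv 1\pm d,\ 2\pm d \pmod g.\]
For odd $g\ge7$ we take $d=2$ and $l=5$. For even $g\ge 10$ there is a unit $d\not\equiv\pm1$ modulo $g$, and at most four of the $g-5$ values of $l$ are excluded. Set
\[f=z_1\psi_l,\qquad f_i=r^ifr^{-i},\qquad G=\langle r,frf^{-1}\rangle,\qquad H=\langle r,f\rangle.\]

By the choice of $d$ and $l$, the element $f$ commutes with $f_d=z_{1+d}\psi_{l+d}$. It follows that
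\[f^{\pm1}r^df^{\mp1}=(ff_d^{-1})^{\pm1}r^d.\]
Thus $G=\langle r^d,ff_d^{-1}\rangle$, and $f$ normalizes $G$. The quotient $H/G$ is cyclic, so $H'\subset G$.

The elements $\psi_l,\psi_{l+1},\psi_{l+2}$ commute with $L(1,3)$. By Lemma \ref{lem:rel}, $H$ contains
\[u=f_1^{-1}ff_1ff_1^{-1}=s_1\psi_l^2\psi_{l+1}^{-1}\quad\text{and}\quad v=rur^{-1}=s_2\psi_{l+1}^2\psi_{l+2}^{-1}.\]
By the braid relation, it also contains
\[a=uvu(vuv)^{-1}=\psi_l^2\psi_{l+1}^{-3}\psi_{l+2}.\]
Conjugation by $u$ and $r$ permutes the $\psi_i$ by the transposition $(1,2)$ and the cycle $(1,2,\dots,g)$, so $H$ realizes all permutations. If $b\in H$ realizes the transposition $(1,l+2)$, then $bab^{-1}a^{-1}=\psi_1\psi_{l+2}^{-1}$. Hence $H'$, and with it $G$, contains $\psi_i\psi_j^{-1}$ for all $i,j$.

Consequently $\psi_l^{\pm1}r\psi_l^{\mp1}=(\psi_l\psi_{l+1}^{-1})^{\pm1}r\in G$. Since $f$ commutes with $\psi_l$ and normalizes $G$, also $\psi_l^{\pm1}(frf^{-1})\psi_l^{\mp1}\in G$. So $G$ is normalized by $r$, $f$ and $\psi_l$, which generate $\M(V_g)$ by Lemma \ref{lem:key}. The quotient is generated by the commuting images of $f$ and $\psi_l$. Therefore $G\supset\M(V_g)'$.

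If $g$ is even, then $\det r=-1$, and $G=\M(V_g)$ by Theorem \ref{thm:ab}. If $g$ is odd, then $\rho=\iota r$ has order $2g$ and determinant $-1$, and $\rho^{g+1}=r$. Thus $\langle\rho,f\rho f^{-1}\rangle$ contains $G$, and it equals $\M(V_g)$ by Theorem \ref{thm:ab}.
\end{proof}

For Theorem \ref{thm3} we use handlebody versions of the symmetric surfaces of Lanier \cite{La}. We control the determinant of the rotation by the parity of the number of summands, as Le\'sniak and Szepietowski \cite{LS} do for nonorientable surfaces.

\begin{proof}[Proof of Theorem \ref{thm3}]
There are two integers $q\in\{1,\dots,2k\}$ with $q\equiv-g\pmod k$. For each of them put $c=q(k-1)$ and $p=(g-c)/k$. The two values of $p+q$ differ by one, and we choose $q$ so that $p+q$ is odd. Since $g\ge2k^3$,
\[k-1\le c\le 2k(k-1)\le p-2.\]

Place $q+1$ round balls along a vertical axis, and let $x$ be the rotation by $2\pi/k$ about this axis. Join each ball to the next by $k$ handles permuted cyclically by $x$. Let $B$ be the lowest ball, with these handles attached near its north pole. Along the equator of $B$ choose disjoint discs $\Omega_i=x^i(\Omega_0)$, $i\in\Z_k$, and put $p$ knobs in each of them, equivariantly. We obtain a handlebody of genus $pk+c=g$ on which $x$ acts with order $k$. It retracts equivariantly to a graph whose vertices are fixed by $x$ and whose edges form $p+q$ orbits of length $k$. Since $k$ is even, $\det x=(-1)^{p+q}=-1$.

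An $x$-invariant disc in $B$ cuts off the upper part, which is a handlebody of genus $c$. We regard this part as $c$ knobs lying in a polar cap $C\subset\partial B$. The rotation $x$ need not preserve these knobs. Join $C$ to each $\Omega_i$ by an arc $\lambda_i=x^i(\lambda_0)$ of constant longitude. Let $\Theta_i=x^i(\Theta_0)$ be a thin regular neighbourhood of $C\cup\lambda_i\cup\Omega_i$.

Identify $\Theta_0$ with a round disc holding a row of $c+p$ knobs, so that $C$ surrounds the first $c$ of them and $\Omega_0$ the last $p$. Let $h\in L(\Theta_0)$ be the half-turn reversing this row. We choose its direction so that $C$ travels along the side of $\Theta_0$ facing $\Omega_1$. Up to isotopy, $h$ has two properties:
\begin{itemize}
\item[(1)] $h(\Omega_0)$ is the convex disc around the first $p$ knobs of the row;
\item[(2)] $h(\Theta_1\cup\Theta_2)$ is disjoint from $\Theta_3\cup\dots\cup\Theta_{k-1}$.
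\end{itemize}
The first is clear. For the second, note that $h(C)\subset\Omega_0$, because $c\le p$. The arcs $\lambda_1,\dots,\lambda_{k-1}$ leave $\Theta_0$ in this order, near the end containing $C$. The half-turn drags $\lambda_1$ and $\lambda_2$ along the side facing $\Omega_1$. So their images meet neither $C$ nor $\lambda_3,\dots,\lambda_{k-1}$.

By Theorem \ref{thm1}, $L(\Omega_0)$ has two generators $X$ and $Z$. For the rest of the proof, a subscript $i$ on $h$, $X$, $Z$ or $f$ denotes conjugation by $x^i$. Let $b=8$ if $k=12$, and $b=7$ if $k\ge14$. Set
\[f=h_0X_3Z_b,\qquad G=\langle x,fxf^{-1}\rangle.\]
We show that $G=\M(V_g)$.

\medskip
\noindent\textbf{Step 1: $L(\Omega_i)'\subset G$ for all $i$.}
By \eqref{eq:diff}, $G$ contains
\begin{align*}
u&=f_0f_1^{-1}f_2f_0^{-1}=Z_{b+2}\cdot\bigl(h_0h_1^{-1}h_2h_0^{-1}X_4^{-1}X_5Z_{b+1}^{-1}\bigr),\\
v&=f_{b-1}f_3^{-1}=X_{b+2}\cdot\bigl(h_{b-1}Z_{2b-1}Z_{b+3}^{-1}X_6^{-1}h_3^{-1}\bigr).
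\end{align*}
The first bracket is supported in
\[h(\Theta_1\cup\Theta_2)\cup\Omega_4\cup\Omega_5\cup\Omega_{b+1}.\]
The second is supported in $\Theta_3\cup\Theta_6\cup\Omega_{10}\cup\Omega_{13}$ if $k\ge14$, and in $\Theta_3\cup\Theta_7\cup\Omega_6\cup\Omega_{11}$ if $k=12$. By (2), the two brackets commute with each other and with $L(\Omega_{b+2})$. Hence $G$ contains $[u,v]=[Z_{b+2},X_{b+2}]$. Moreover, $u$ and $v$ act on $L(\Omega_{b+2})$ by conjugation as its generators $Z_{b+2}$ and $X_{b+2}$ do. So $G$ contains the normal closure of $[u,v]$ in $L(\Omega_{b+2})$, which is $L(\Omega_{b+2})'$. Conjugating by powers of $x$ completes this step.

\medskip
\noindent\textbf{Step 2: $\M(V_g)'\subset G$.}
All factors of $f_0f_1^{-1}\in G$ except $h_0$ are supported away from $\Omega_0$. Conjugating $L(\Omega_0)'$ by this element gives $L(h(\Omega_0))'\subset G$. By (1), the discs $\Omega_0$ and $h(\Omega_0)$ share $p-c\ge2$ knobs. Lemma \ref{lem:glue}(b) gives $L(\Theta_0)'\subset G$, and so $L(\Theta_i)'\subset G$ for all $i$.

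For $0\le j\le k-2$, the discs $\Theta_0\cup\dots\cup\Theta_j$ and $\Theta_{j+1}$ share the $c$ knobs of $C$, and after an isotopy their boundaries cross twice. By Lemma \ref{lem:glue}(b) and induction, $G$ contains $L(\Theta_0\cup\dots\cup\Theta_{k-1})'$. This disc contains all the knobs, so the last group is $\M(V_g)'$.

\medskip
Since $\det x=-1$, Theorem \ref{thm:ab} gives $G=\M(V_g)$.
\end{proof}

\section{Three involution generators of $\M(V_g)$}

We return to the model with $g$ knobs on the equator and the symmetries $r$ and $\tau$. As in \cite{K2}, two involutions produce the rotation, and the third is a perturbed half-turn.

\begin{proof}[Proof of Theorem \ref{thm4}]
The half-turn $\sigma=r^4\tau$ maps $K_i$ to $K_{4-i}$ and conjugates $\psi_i$ to $\psi_{4-i}$. Put $v_3=\sigma z_0\sigma$ and $v_i=r^{i-3}v_3r^{3-i}$. The element $v_3$ is the conjugate of $z_3$ by the half-turn $\sigma r^{-3}$. On a disc around $K_3$ and $K_4$, this half-turn agrees with an element of $L(3,4)$. So $v_3$ lies in $L(3,4)$ and is conjugate to $z_3$ in that group.

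Let
\[\eta=(z_0\psi_8)\,\sigma\,(z_0\psi_8)^{-1},\qquad G=\langle r,\tau,\eta\rangle.\]
Then $\eta$ is an involution, and $G$ contains the elements $F_j=r^j\eta\sigma r^{-j}$. Among them are
\begin{align*}
F_0&=v_3^{-1}\cdot(z_0\psi_8\psi_{-4}^{-1}), & F_2&=z_2\cdot(v_5^{-1}\psi_{10}\psi_{-2}^{-1}),\\
F_6&=\psi_2^{-1}\cdot(z_6v_9^{-1}\psi_{14}), & F_3&=z_3\cdot(v_6^{-1}\psi_{11}\psi_{-1}^{-1}).
\end{align*}
Let $L=L(2,4)$. Since $g\ge13$, all four brackets commute with $L$, and the bracket in $F_0$ commutes with the brackets in $F_2$ and $F_3$.

By Lemma \ref{lem:key}, $L$ is generated by $z_2$, $z_3$ and $\psi_2$. Conjugation by $F_2$, $F_3$ and $F_6$ therefore shows that $G\cap L$ is normal in $L$. This subgroup contains
\[[F_0,F_2]=[v_3^{-1},z_2]\qquad\text{and}\qquad[F_0,F_3]=[v_3^{-1},z_3].\]
As $v_3$ commutes with $\psi_2$, the image of $v_3$ in $L/(G\cap L)$ is central. The images of $z_2$ and $z_3$ are then central too, because these elements are conjugate to $v_3$ in $L$. Hence $L/(G\cap L)$ is abelian, that is, $L'\subset G$. Conjugating by powers of $r$ and applying Lemma \ref{lem:glue}(a), we get $\M(V_g)'\subset G$.

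If $g$ is even, the involutions $\tau$, $\tau r$ and $\eta$ generate $G$, and $\det r=-1$. If $g$ is odd, we take the involutions $\iota\tau$, $\tau r$ and $\eta$, with $\iota$ from Lemma \ref{lem:iota}. The product of the first two is $\iota r$, whose powers include $\iota$ and $r$. So these three involutions generate a group containing $G$ and $\iota$, and $\det\iota=-1$. In both cases they generate $\M(V_g)$ by Theorem \ref{thm:ab}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGPY} T. Altun\"oz, C. C. Bellek, E. G\"ul, M. Pamuk, O. Y{\i}ld{\i}z, \emph{Small generating sets for handlebody groups}, arXiv:2607.01003.

\bibitem{AGGPY} T. Altun\"oz, B. Geven, E. G\"ul, M. Pamuk, O. Y{\i}ld{\i}z, \emph{Minimal normal generation of handlebody groups and their commutator subgroups}, arXiv:2612.22102.

\bibitem{Ch} D. R. J. Chillingworth, \emph{Winding numbers on surfaces, I}, Math. Ann. 196 (1972), 218--249.

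\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{He} S. Hensel, \emph{A primer on handlebody groups}, in: Handbook of group actions V, International Press, 2020.

\bibitem{HJ} S. P. Humphries, D. Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. 58 (1989), 366--386.

\bibitem{IS} T. Ishida, M. Sato, \emph{A twisted first homology group of the handlebody mapping class group}, Osaka J. Math. 54 (2017), 587--619.

\bibitem{K1} M. Korkmaz, \emph{Generating the surface mapping class group by two elements}, Trans. Amer. Math. Soc. 357 (2005), 3299--3310.

\bibitem{K2} M. Korkmaz, \emph{Mapping class group is generated by three involutions}, Math. Res. Lett. 27 (2020), 1095--1108.

\bibitem{La} J. Lanier, \emph{Generating mapping class groups with elements of fixed finite order}, J. Algebra 511 (2018), 455--470.

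\bibitem{LS} M. Le\'sniak, B. Szepietowski, \emph{Generating the mapping class group of a nonorientable surface by three torsions}, arXiv:2007.01640.

\bibitem{Ne} B. H. Neumann, \emph{Die Automorphismengruppe der freien Gruppen}, Math. Ann. 107 (1933), 367--386.

\bibitem{OS} P. Ozsv\'ath, Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004), 1027--1158.

\bibitem{Su} S. Suzuki, \emph{On homeomorphisms of a 3-dimensional handlebody}, Canad. J. Math. 29 (1977), 111--124.

\bibitem{W1} B. Wajnryb, \emph{Mapping class group of a surface is generated by two elements}, Topology 35 (1996), 377--383.

\bibitem{W2} B. Wajnryb, \emph{Mapping class group of a handlebody}, Fund. Math. 158 (1998), 195--228.

\end{thebibliography}
\end{document}
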